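\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of hereditary subgaussianity]{A short proof that subgaussianity is hereditarily determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\dots,X_n$ be bounded random variables, with arbitrary dependence. A theorem of Dodos and Tyros compares the subgaussian norm of a linear combination of these variables with that of a random subsum. We derive both directions of the theorem from one exponential moment computation, and we improve its constants. We also show that the forward direction fails for unbounded subgaussian variables.
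\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subgaussianity}

The \emph{subgaussian norm} of a real random variable $Y$ is
\[ \|Y\|_{\psi_2}\coloneqq\inf\big\{s>0:\ave\, e^{Y^2/s^2}\le 2\big\}. \]
A random vector $\bX=(X_1,\dots,X_n)$ is called \emph{$K$-subgaussian at the direction} $\bt\in\rr^n$ if $\|\langle\bt,\bX\rangle\|_{\psi_2}\le K\|\bt\|_2$.

\subsection{The problem}

Given $H\subseteq[n]\coloneqq\{1,\dots,n\}$, let $\bt_H$ be the vector which agrees with $\bt$ on $H$ and vanishes elsewhere. Put
\[ S\coloneqq\langle\bt,\bX\rangle,\qquad S_H\coloneqq\langle\bt_H,\bX\rangle,\qquad
\cG(C)\coloneqq\big\{H\subseteq [n]:\|S_H\|_{\psi_2}\le C\|\bt_H\|_2\big\}. \]
Thus $H\in\cG(C)$ exactly when $\bX$ is $C$-subgaussian at the direction $\bt_H$. For $0<p<1$, let $\mu_p$ be the law of the random set which contains each $i\in[n]$ independently with probability $p$. The problem is to relate $\|S\|_{\psi_2}$ to $\mu_p(\cG(C))$ when nothing is known about the dependence among the $X_i$'s.

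\subsection{The main result}

Our purpose is to give a short proof of the following theorem of Dodos and Tyros \cite[Theorem 1.1]{DT}.

\begin{thm}\label{t1.1}
Let $K>0$ and $0<p<1$. Let $\bX$ be a random vector with values in $[-1,1]^n$, and let $\bt\in\rr^n$.
\begin{enumerate}
\item[(1)] If $\bX$ is $K$-subgaussian at the direction $\bt$, then
\[ \mu_p(\cG(C))\ge p-o_{C\to\infty;K,p}(1). \]
\item[(2)] If $\mu_p(\cG(K))\ge\gamma$ for some $0<\gamma\le1$, then $\bX$ is $O_{K,p,\gamma}(1)$-subgaussian at the direction $\bt$.
\end{enumerate}
\end{thm}

The rate in (1) and the constant in (2) depend only on the indicated parameters, and not on $n$, $\bX$ or $\bt$. The term $p$ in (1) cannot be increased \cite[Example 4.2]{DT}.

The shorter proof costs nothing in the constants. With one more lemma it gives the following.

\begin{thm}\label{t1.2}
In part \emph{(1)} of Theorem \ref{t1.1}, for every $0<\eta<p$ we have $\mu_p(\cG(C))\ge p-\eta$ with
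\begin{equation}\label{e1.1}
C=\sqrt{2/p}\,\Big(pK+\sqrt{\log_2(2/\eta)}\Big).
\end{equation}
In part \emph{(2)} the constant can be taken to be $p^{-1}\big(K+\sqrt{\log_2(2/\gamma)}\big)$.
\end{thm}

The constant \eqref{e1.1} is always smaller than the constant $18(K+1)p^{-1}\log_2(4/\eta)$ of \cite[Theorem 4.1]{DT}. The second constant is the one that \cite[Proposition 3.1]{DT} gives, after rescaling, for entries in $[-1,1]$.

\subsection{Related results/Outline of the argument}

The only earlier proof of Theorem \ref{t1.1} known to us is the original one. For part (1), it bounds the tail of $S_H$ at a fixed level using Hoeffding's inequality, Fubini's theorem and Markov's inequality. It then takes a union bound over dyadic levels and converts the tail bounds back into a bound for $\|S_H\|_{\psi_2}$. This estimate is integrated, sharpened by the bounded differences inequality, and combined with a dichotomy on $\|\bt\|_\infty$. Part (2) is proved separately.

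We keep from \cite{DT} the idea of freezing $\bX$ and averaging over $H$ first, but we apply it to the single quantity $\exp\big((S_H-pS)^2\big)$. Jensen's inequality then shows that, for most $H$,
\[ \|S_H-pS\|_{\psi_2}=O(\|\bt\|_2). \]
This needs no hypothesis on $S$ or on $S_H$, so the triangle inequality carries information in both directions. The dyadic decomposition, the passage between tails and norms, the bounded differences inequality and the dichotomy all disappear. To normalize by $\|\bt_H\|_2$ we use only the mean of its square, a shortcut pointed out in \cite[Remark 4.12]{DT}.

Exchanging two integrations inside an Orlicz norm is a known device. For instance, Astashkin and Lykov \cite[proof of Proposition 1]{AL} use it to bound the average $\psi_2$-norm of a randomly signed sum of bounded functions. When $p=1/2$, the difference $S_H-pS$ is such a sum, and Proposition~\ref{p3.1} below is a biased version of that estimate with a tail bound. We prove it from scratch.

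\subsection{Structure of the paper}

Section \ref{sec2} recalls Hoeffding's lemma, and Section \ref{sec3} contains the whole proof of Theorem \ref{t1.1}. The constant \eqref{e1.1} is obtained in Section \ref{sec4}. In Section \ref{sec5} we treat some variants and answer a question from \cite{DT}.

\section{Background material}\label{sec2}

\subsection{Conventions}

We write $\ave$ for expectation on the probability space of $\bX$, and $\ave_H$ for the average over $H\sim\mu_p$. Both theorems are trivial for $\bt=0$ and are invariant under scaling of $\bt$. So, except in Example \ref{ex5.1}, \emph{we assume that $\|\bt\|_2=1$}.

\subsection{Hoeffding's lemma}

The following estimate is classical \cite{H}.

\begin{fact}\label{f2.1}
For all real numbers $c_1,\dots,c_n$,
\[ \ave_H\exp\Big(\sum_{i=1}^n(\mathbf{1}_H(i)-p)\,c_i\Big)\le\exp\Big(\frac18\sum_{i=1}^nc_i^2\Big). \]
\end{fact}

\begin{proof}
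The left-hand side equals $\exp\sum_i\phi(c_i)$, where $\phi(u)=\ln(1-p+pe^u)-pu$. We have $\phi(0)=\phi'(0)=0$, and $\phi''(u)=r(1-r)\le1/4$ with $r=pe^u/(1-p+pe^u)$. Hence $\phi(u)\le u^2/8$.
\end{proof}

\section{Proof of Theorem \ref{t1.1}}\label{sec3}

\subsection{A random subsum is close to its mean}

For $0<\eta\le1$ set
\[ s_\eta\coloneqq\sqrt{\log_2(2/\eta)}\ge1. \]

\begin{prop}\label{p3.1}
Let $\bX$ take values in $[-1,1]^n$. Then for every $0<\eta\le1$,
\[ \mu_p\big(\{H:\|S_H-pS\|_{\psi_2}>s_\eta\}\big)<\eta. \]
\end{prop}

\begin{proof}
Put $D_H\coloneqq S_H-pS=\sum_i(\mathbf{1}_H(i)-p)\,\theta_iX_i$. We use the standard identity $e^{x^2}=\ave_g\,e^{\sqrt2\,gx}$, where $g$ is an independent standard gaussian variable. Since $\sum_i\theta_i^2X_i^2\le1$, Fact~\ref{f2.1} gives, for each fixed value of $\bX$,
\[ \ave_H\,e^{D_H^2}=\ave_g\,\ave_H\,e^{\sqrt2\,gD_H}\le\ave_g\,e^{g^2/4}=\sqrt2. \]
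Therefore $\ave_H\,\ave\,e^{D_H^2}\le\sqrt2$. By Markov's inequality, $\ave\,e^{D_H^2}\le2/\eta$ for all $H$ outside a family of measure at most $\eta/\sqrt2$. For these $H$, Jensen's inequality for the concave function $x\mapsto x^{1/s_\eta^2}$ yields
\[ \ave\,e^{D_H^2/s_\eta^2}\le(2/\eta)^{1/s_\eta^2}=2, \]
and so $\|D_H\|_{\psi_2}\le s_\eta$.
\end{proof}

\subsection{Proof of part (2)}\label{subsec3.2}

Since $\mu_p(\cG(K))\ge\gamma$, Proposition \ref{p3.1} provides a set $H\in\cG(K)$ with $\|S_H-pS\|_{\psi_2}\le s_\gamma$. Then
\[ p\,\|S\|_{\psi_2}\le\|S_H\|_{\psi_2}+s_\gamma\le K+s_\gamma. \]
This proves part (2), with the constant stated in Theorem \ref{t1.2}. \qed

\subsection{Proof of part (1)}\label{subsec3.3}

Let $0<\eta<p$. By Proposition \ref{p3.1} and the triangle inequality, $\|S_H\|_{\psi_2}\le pK+s_\eta$ outside a family of measure less than $\eta$. Hence, for every $r>0$,
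\begin{equation}\label{e3.1}
\mu_p(\cG(C))\ge\mu_p\big(\{H:\|\bt_H\|_2^2\ge r\}\big)-\eta
\qquad\text{whenever } C\ge\frac{pK+s_\eta}{\sqrt r}.
\end{equation}
The variable $\|\bt_H\|_2^2$ lies in $[0,1]$ and has mean $p$, so $p\le r+\mu_p(\{H:\|\bt_H\|_2^2\ge r\})$. Taking $r=\eta$, we get $\mu_p(\cG(C))\ge p-2\eta$ for all $C\ge(pK+s_\eta)/\sqrt\eta$. This threshold depends only on $K,p$ and $\eta$, and $\eta$ is arbitrarily small. The proof of Theorem \ref{t1.1} is complete. \qed

\section{Proof of Theorem \ref{t1.2}}\label{sec4}

Only \eqref{e1.1} remains. It follows from \eqref{e3.1} with $r=p/2$ and the next lemma.

\begin{lem}\label{l4.1}
For every unit vector $\bt\in\rr^n$ we have $\mu_p\big(\{H:\|\bt_H\|_2^2\ge p/2\}\big)\ge p$.
\end{lem}

\begin{proof}
Let $U_1,\dots,U_n$ be independent uniform points of the circle $\rr/\mathbb{Z}$, and let $\nu\coloneqq\sum_i\theta_i^2\delta_{U_i}$. For each arc $J_x\coloneqq[x,x+p]$, the set $\{i:U_i\in J_x\}$ has law $\mu_p$, so $\nu(J_x)$ is distributed as $\|\bt_H\|_2^2$. By Fubini's theorem it suffices to show that, for every position of the points, the set $\{x:\nu(J_x)\ge p/2\}$ has Lebesgue measure at least $p$.

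The average of $\nu(J_x)$ over $x$ is $p$, so after a rotation we may assume that $\nu([0,p])\ge p$. Let $y$ be a median of the restriction of $\nu$ to $[0,p]$. Then both $[0,y]$ and $[y,p]$ have mass at least $p/2$, and $J_x$ contains one of them for every $x\in[y-p,y]$.
\end{proof}

\begin{rem}
The averaging over arcs is modeled on Katona's circle method \cite{K}. Similar couplings have been used for the stronger inequality with threshold $p$ in place of $p/2$. Alon, Emek, Feldman and Tennenholtz \cite{AEFT} proved it when $1/p$ is an integer. Milojevi\'c and Sudakov \cite{MS} proved it for small $p$, and showed that it fails for every $p\in(1/3,1)$ other than $1/2$; see also \cite{FC}. None of these results is needed here.
\end{rem}

\section{Comments}\label{sec5}

\subsection{Flat directions}

Fact \ref{f2.1}, applied to the numbers $-4tc_i/v$, and Markov's inequality give Hoeffding's inequality: if $t,v>0$ and $\sum_ic_i^2\le v$, then
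\begin{equation}\label{e5.1}
\mu_p\Big(\Big\{H:\sum_{i\in H}c_i\le p\sum_{i=1}^nc_i-t\Big\}\Big)\le e^{-2t^2/v}.
\end{equation}
As in \cite[Proposition 4.8]{DT}, take $c_i=\theta_i^2$, $t=p/2$ and $v=\|\bt\|_\infty^2$. By \eqref{e3.1}, under the hypothesis of part (1) the constant \eqref{e1.1} also satisfies
\[ \mu_p(\cG(C))\ge1-\eta-\exp\Big(-\frac{p^2}{2\|\bt\|_\infty^2}\Big). \]
For the direction $(1,\dots,1)$ the right-hand side is $1-\eta-e^{-p^2n/2}$.

\subsection{Non-linear functions}

The same proof gives the hypergraph version \cite[Theorem 5.1]{DT}. Let $f$ be a nonzero homogeneous multilinear polynomial of degree $d$ on $[-1,1]^n$, and put $f_H(\boldsymbol{x})\coloneqq f(\boldsymbol{x}_H)$. Let $\Delta_i(f)$ be the largest change in $f$ caused by altering the $i$-th coordinate, and put $\|f\|_\Delta\coloneqq(\sum_i\Delta_i(f)^2)^{1/2}$. Normalize so that $\|f\|_\Delta=1$. The roles of $S$, $S_H$ and $\|\bt_H\|_2$ are now played by $f(\bX)$, $f_H(\bX)$ and $\|f_H\|_\Delta$.

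For fixed $\bX$, the function $D_H\coloneqq f_H(\bX)-p^df(\bX)$ has mean zero in $H$, and it changes by at most $\Delta_i(f)$ when $i$ is added to $H$. These two properties imply $\ave_He^{uD_H}\le e^{u^2/8}$ for all $u\in\rr$ \cite[proof of Theorem 6.2]{BLM}, which is all that the proof of Proposition \ref{p3.1} uses. Moreover, $\|f_H\|_\Delta\le1$ and $\ave_H\|f_H\|_\Delta\ge\|\ave_Hf_H\|_\Delta=p^d$. Subsection \ref{subsec3.2} therefore gives part (2) with constant $p^{-d}(K+s_\gamma)$, and Subsection \ref{subsec3.3} gives part (1) with probability at least $p^d-2\eta$ for $C\ge(p^dK+s_\eta)/\eta$.

\subsection{Unbounded random vectors}

Suppose now only that $\|X_i\|_{\psi_2}\le1$ for all $i$. Part (2) remains true \cite[Proposition 3.1]{DT}, and this too has a short proof. Choose a linear functional $\Lambda$ on the span of the $X_i$'s, of norm at most $1$ with respect to $\|\cdot\|_{\psi_2}$, such that $\Lambda(S)=\|S\|_{\psi_2}$. The numbers $c_i\coloneqq\theta_i\Lambda(X_i)$ satisfy $\sum_ic_i^2\le1$ and $\sum_ic_i=\|S\|_{\psi_2}$, while $\sum_{i\in H}c_i\le K$ for every $H\in\cG(K)$. If $t\coloneqq p\|S\|_{\psi_2}-K$ is positive, then \eqref{e5.1} gives $\gamma\le e^{-2t^2}$. In any case,
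\[ \|S\|_{\psi_2}\le p^{-1}\Big(K+\sqrt{\tfrac12\ln(1/\gamma)}\Big). \]

Dodos and Tyros ask whether part (1) also holds in this generality \cite[Subsection 5.3]{DT}. It does not.

\begin{examp}\label{ex5.1}
Let $\bt=(1,\dots,1)$. Let $R$ be a uniformly random subset of $[n]$, let $A$ be an event of probability $e^{-n}$ independent of $R$, and set
\[ X_i\coloneqq\sqrt n\,\mathbf{1}_A\,\Big(\mathbf{1}_R(i)-\frac{|R|}{n}\Big). \]
Then $S=0$, and $\|X_i\|_{\psi_2}\le1$ because $\ave\,e^{X_i^2}\le1+e^{-n}e^n=2$.

Fix $C>0$ and let $H\in\cG(C)$ be nonempty. On the event $A\cap\{R=H\}$, which has probability $(2e)^{-n}$, we have $S_H=\sqrt n\,|H|(1-|H|/n)$. Thus
\[ 2\ge\ave\exp\Big(\frac{S_H^2}{C^2|H|}\Big)\ge(2e)^{-n}\exp\Big(\frac{n|H|(1-|H|/n)^2}{C^2}\Big), \]
which forces $|H|(1-|H|/n)^2\le3C^2$. Under $\mu_p$, however, $|H|/n\to p$ in probability. So $\mu_p(\cG(C))\to0$ as $n\to\infty$, for every fixed $C>0$ and $0<p<1$.
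\end{examp}

\end{document}
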